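\documentclass{amsart}

\usepackage{amssymb,amsmath}

\title[The von Neumann algebra of a c-free product]
{The von Neumann algebra of a conditionally free product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\gA}{\mathfrak{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
We determine the von Neumann algebra generated by the conditionally
free product of an arbitrary family of pairs of states. It consists
of a direct summand of the usual free product and of at most one
additional type I factor. We give an exact criterion for the presence
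of this factor, in terms of sandwiched $\chi^2$-divergences, and we
compute its weight.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the operator algebras of conditionally free
(c-free) probability. The c-free product goes back to Bo\.zejko's free
product of positive definite functions \cite{boz}, and was introduced
for general algebras in \cite{bs}, \cite{boca}, \cite{bls}. Let
$\{A_i\}_{i\in I}$ be unital $C^*$-algebras, each with two states
$\varphi_i$ and $\psi_i$, and let $\gA$ be their algebraic unital free
product. The free product $\psi$ and the c-free product $\varphi$ are
the states on $\gA$ determined by
\begin{enumerate}
\item[(i)] $\psi(a_1\cdots a_n)=0$,
\item[(ii)] $\varphi(a_1\cdots a_n)
=\varphi_{i_1}(a_1)\cdots\varphi_{i_n}(a_n)$,
\end{enumerate}
whenever $a_m\in\ker\psi_{i_m}$ and consecutive indices $i_m$ are
distinct. Let $M$ and $N$ be the von Neumann algebras generated by
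$\gA$ in the GNS representations of $\psi$ and $\varphi$.

The free product $M$ has been studied extensively (see \cite{ueda} and
its references). The problem of identifying $N$ was taken up by Ricard
\cite{ricard}. He proved that $n$ $t$-gaussians generate either
$L(\mathbb{F}_n)$ or $L(\mathbb{F}_n)\oplus B(\ell^2)$, found the
critical values of $t$, and gave sufficient conditions for $N=M$ when
the $A_i$ are commutative. Infinitely many $t$-gaussians are treated
in \cite{wys}. Anshelevich \cite{ans} found a similar transition for
two-state free Brownian motions. For groups, representations attached
to particular product functions are analysed in \cite{ps},
\cite{szwarc}, \cite{ks}, \cite{mlot}. In all these works $\psi$ is a
trace. As far as we know, $N$ has not been described in general, even
in the tracial case.

We solve the problem with no assumption on the algebras, the states or
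the index set, apart from the requirement that $\varphi_i\neq\psi_i$
for at least two indices. The answer depends on the number
\[
s=\sum_{i\in I}\frac{d_i}{1+d_i},
\]
where $d_i\in[0,\infty]$ is the sandwiched $\chi^2$-divergence of
$\varphi_i$ from $\psi_i$. Theorem \ref{main} states the following.
\begin{enumerate}
\item[(a)] If $s>1$, then $\varphi$ is the sum of a normal functional
on $M$ and of a multiple of a single pure state, which is not
continuous on the reduced free product. Moreover,
$N\cong zM\oplus B(K_0)$ for a central projection $z\in M$ and a
nonzero Hilbert space $K_0$.
\item[(b)] If $s\leq1$, then $\varphi$ is normal on $M$ and
$N\cong zM$, except for one explicit family with $s=1$. In that family
$\varphi$ is pure and continuous on the reduced free product, but it
is not normal.
\end{enumerate}

As in \cite{ricard}, we detect the type I summand by testing $\varphi$
on long reduced words, an idea which comes from Haagerup \cite{haag}.
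We then use a triangular form of one test element to obtain the whole
decomposition in (a). For non-tracial states, the threshold in (b) is
not the one given by square summability of the coefficients of
$\varphi$. We reach it by attaching to each word a random walk, whose
steps are modular frequencies, and cutting the word at the maximum of
the walk.

Section 2 fixes the notation and defines the numbers $d_i$. Section 3
treats the case $s>1$, and Section 4 contains the random walk
argument. Section 5 computes the weight of the normal part. In Section
6 we settle the remaining critical case and state the structure
theorem. Section 7 gives applications to infinite products, groups and
matrix algebras.

\section{Preliminaries}

Throughout the paper, $\varphi_i\neq\psi_i$ for at least two indices
$i$. Inner products are linear in the first variable.

\subsection{The product representations}

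Put $A_i^\circ=\ker\psi_i$. A \emph{type} is a sequence
$\bi=(i_1,\dots,i_n)$ in $I$ with $n\geq1$ and $i_m\neq i_{m+1}$. A
\emph{reduced word} of type $\bi$ is a product $a_1\cdots a_n$ with
$a_m\in A_{i_m}^\circ$. These words span a space
$\gA_\bi\cong A_{i_1}^\circ\otimes\cdots\otimes A_{i_n}^\circ$, and
$\gA=\C1\oplus\bigoplus_\bi\gA_\bi$.

Let $(H_i,\xi_i)$ and $(K_i,\eta_i)$ be the GNS spaces of $\psi_i$ and
$\varphi_i$. Put $H_i^\circ=\xi_i^\perp$ and
$K_i^\circ=\eta_i^\perp$, and let $v^\circ$ denote the component of
$v\in K_i$ in $K_i^\circ$. We use the standard models (see, for
example, \cite{abt})
\[
H=\C\xi\oplus\bigoplus_\bi H_{i_1}^\circ\otimes\cdots\otimes
H_{i_n}^\circ,\qquad
K=\C\eta\oplus\bigoplus_\bi H_{i_1}^\circ\otimes\cdots\otimes
H_{i_{n-1}}^\circ\otimes K_{i_n}^\circ .
\]
Let $K(j)$ be the sum of the summands of $K\ominus\C\eta$ with
$i_1\neq j$. Let $H(j)$ be the sum of $\C\xi$ and of the summands of
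$H$ with $i_1\neq j$. The algebra $A_j$ acts through the
identifications
\begin{equation}\label{ident}
H=H_j\otimes H(j),\qquad K=K_j\oplus\bigl(H_j\otimes K(j)\bigr).
\end{equation}
This defines representations $\lambda$ on $H$ and $\pi$ on $K$, whose
symbols we usually omit. We also omit the indices of $\xi_i$ and
$\eta_i$. For a reduced word $w=a_1\cdots a_n$ of type $\bi$, one has
$w\xi=a_1\xi\otimes\cdots\otimes a_n\xi$ and
\begin{equation}\label{create}
wv=w\xi\otimes v\qquad\text{for } v\in H(i_n)\text{ or }v\in K(i_n).
\end{equation}
By induction on $n$,
\begin{equation}\label{weta}
w\eta=\varphi(w)\eta+\sum_{m=1}^n\varphi(a_{m+1}\cdots a_n)\,
a_1\xi\otimes\cdots\otimes a_{m-1}\xi\otimes(a_m\eta)^\circ .
\end{equation}
It follows that $\xi$ and $\eta$ are cyclic. Thus $\lambda$ and $\pi$
are the GNS representations of $\psi$ and $\varphi$, and
$M=\lambda(\gA)''$, $N=\pi(\gA)''$.

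A functional on $\gA$ is called \emph{normal} if it has the form
$\omega\circ\lambda$ with $\omega\in M_*$. The GNS representation of a
normal positive functional generates an algebra isomorphic to $zM$,
for some central projection $z\in M$. We call $\varphi$
\emph{tempered} if $|\varphi(a)|\leq\|\lambda(a)\|$ for all $a\in\gA$.

\subsection{The divergences $d_i$}

Let $E_i$ be the Hilbert space obtained from $A_i^\circ$ and the form
\[
\la a,b\ra_\#=\psi_i(b^*a)+\psi_i(ab^*)
\]
by separation and completion. There is an operator $0\leq B_i\leq1$ on
$E_i$ such that
\[
\psi_i(b^*a)=\la B_ia,b\ra_\#,\qquad
\psi_i(ab^*)=\la(1-B_i)a,b\ra_\# .
\]
The geometric mean of these two forms, in the sense of Pusz and
Woronowicz \cite{pw}, is given by
$|a|_i^2=\la(B_i(1-B_i))^{1/2}a,a\ra_\#$.

\begin{defn}
We put
\[
d_i=\sup\{|\varphi_i(a)|^2:\ a\in A_i^\circ,\ |a|_i\leq1\},\qquad
\theta_i=\frac{d_i}{1+d_i},\qquad s=\sum_{i\in I}\theta_i,
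\]
with $\theta_i=1$ if $d_i=\infty$.
\end{defn}

Note that $d_i=0$ exactly when $\varphi_i=\psi_i$. If $\psi_i$ is a
trace, then $|a|_i^2=\psi_i(a^*a)$, and $1+d_i$ is the squared
$L^2$-norm of $\varphi_i$. If $A_i$ is a matrix algebra,
$\psi_i=\Tr(D\,\cdot)$ with $D$ invertible, and
$\varphi_i=\Tr(D'\,\cdot)$, then $|a|_i^2=\Tr(D^{1/2}a^*D^{1/2}a)$ and
\begin{equation}\label{sandwich}
1+d_i=\Tr\bigl[(D^{-1/4}D'D^{-1/4})^2\bigr].
\end{equation}
Hence $\log(1+d_i)$ is the sandwiched R\'enyi divergence of order $2$
from \cite{renyi}.

We will use a consequence of the spectral theorem. If $T$ is a bounded
positive operator, $r$ is a vector, and $x$ runs over a dense
subspace, then
\begin{equation}\label{dual}
\sup\{|\la x,r\ra|^2:\ \la Tx,x\ra\leq1\}=\la T^{-1}r,r\ra .
\end{equation}
The right-hand side is a spectral integral, with $1/0=\infty$.

Suppose that $\varphi_i$ is bounded on $A_i^\circ$ for
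$\|\cdot\|_\#$, which is the case when $d_i<\infty$. Write
$\varphi_i(a)=\la a,r_i\ra_\#$, and let $\mu_i$ be the spectral
measure of $B_i$ at $r_i$. The map $a\mapsto a^*$ induces an
antiunitary involution of $E_i$ which fixes $r_i$ and conjugates $B_i$
to $1-B_i$. So $\mu_i$ is invariant under $b\mapsto1-b$. By
(\ref{dual}),
\[
d_i=\int_{[0,1]}\frac{d\mu_i(b)}{\sqrt{b(1-b)}} .
\]
Suppose also that $\mu_i(\{0,1\})=0$, which again holds when
$d_i<\infty$. We then let $\kappa_i$ be the image of the measure
$(b(1-b))^{-1/2}d\mu_i(b)$ under the map $t=\log\frac{b}{1-b}$. It is
a symmetric measure on $\R$, finite on bounded sets, with total mass
$d_i$.

For a type $\bi$, put $r_\bi=r_{i_1}\otimes\cdots\otimes r_{i_n}$, and
define the product measures $\mu_\bi$ and $\kappa_\bi$ in the same
way. The space $\gA_\bi$ has dense image in
$E_{i_1}\otimes\cdots\otimes E_{i_n}$, and for $x\in\gA_\bi$ we have
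\begin{equation}\label{forms}
\begin{gathered}
\varphi(x)=\la x,r_\bi\ra,\qquad
\|x\xi\|^2=\la(B_{i_1}\otimes\cdots\otimes B_{i_n})x,x\ra,\\
\|x^*\xi\|^2=\la((1-B_{i_1})\otimes\cdots\otimes(1-B_{i_n}))x,x\ra .
\end{gathered}
\end{equation}
For $t\in\R^n$ we write $S_0=0$ and $S_m=t_1+\cdots+t_m$. Given a
Borel set $C\subset\R^n$, let $1_C$ be the corresponding joint
spectral projection of $B_{i_1},\dots,B_{i_n}$, in the coordinates
$t_m=\log\frac{b_m}{1-b_m}$. Define
\[
\varphi_C(x)=\la x,1_Cr_\bi\ra,\qquad x\in\gA_\bi .
\]

\begin{lemma}\label{norms}
Assume that $\kappa_{i_1},\dots,\kappa_{i_n}$ are defined. The squared
norms of $\varphi_C$ with respect to the quadratic forms
$\|x\xi\|^2$, $\|x^*\xi\|^2$ and $\|x\xi\|^2+\|x^*\xi\|^2$ on
$\gA_\bi$ are, respectively,
\[
\int_Ce^{-S_n/2}\,d\kappa_\bi,\qquad
\int_Ce^{S_n/2}\,d\kappa_\bi,\qquad
\int_C\frac{d\kappa_\bi}{2\cosh(S_n/2)} .
\]
\end{lemma}

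\begin{proof}
Apply (\ref{dual}) and (\ref{forms}). After division by
$\prod_m\sqrt{b_m(1-b_m)}$, the products $\prod_mb_m$ and
$\prod_m(1-b_m)$ become $e^{S_n/2}$ and $e^{-S_n/2}$.
\end{proof}

\subsection{Sums over types}

For numbers $c_i\geq0$ we write $c_\bi=c_{i_1}\cdots c_{i_n}$.

\begin{lemma}\label{sums}
If $\sigma=\sum_ic_i/(1+c_i)<1$, then for every $j\in I$,
\[
1+\sum_\bi c_\bi=\frac1{1-\sigma},\qquad
1+\sum_{\bi:\,i_1\neq j}c_\bi=1+\sum_{\bi:\,i_n\neq j}c_\bi
=\frac1{(1+c_j)(1-\sigma)} .
\]
\end{lemma}

\begin{proof}
Put $\sigma_i=c_i/(1+c_i)$, so that $c_i=\sum_{m\geq1}\sigma_i^m$.
Expand $\sum_m\sigma^m$ as a sum over all finite sequences in $I$, and
merge equal neighbours. This gives the first formula. The sequences
which begin with $j$ contribute $\sigma_j/(1-\sigma)$, and so do those
which end with $j$.
\end{proof}

\section{The irreducible summand}

For $j,k\in I$, let $\gA_n^{jk}$ be the span of the reduced words of
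length $n$ with $i_1=j$ and $i_n=k$. We first find an element of one
of these spaces on which $\varphi$ exceeds both $L^2$-norms.

\begin{lemma}\label{test}
If $s>1$, then there are $j\neq k$, $n\geq2$ and $x\in\gA_n^{jk}$ such
that
\[
\varphi(x)=1,\qquad\|x\xi\|<1,\qquad\|x^*\xi\|<1 .
\]
\end{lemma}

\begin{proof}
Suppose not. By homogeneity,
\begin{equation}\label{contra}
|\varphi(x)|^2\leq\|x\xi\|^2+\|x^*\xi\|^2
\qquad\text{for all } x\in\gA_n^{jk},\ j\neq k,\ n\geq2 .
\end{equation}
Given $i$, choose $k\neq i$ and $a'\in A_k^\circ$ with
$\varphi_k(a')=1$. Taking $x=aa'$ in (\ref{contra}) shows that
$\varphi_i$ is bounded for $\|\cdot\|_\#$. So all the measures $\mu_i$
are defined. By (\ref{dual}), (\ref{forms}) and (\ref{contra}), for
the type $\bi=(i,k,i,k)$ we have
\[
\int\frac{d\mu_\bi(b)}{\prod_mb_m+\prod_m(1-b_m)}\leq1 .
\]
The denominator vanishes when $b_1=0$ and $b_3=1$. Since $\mu_k\neq0$
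and $\mu_i$ is symmetric, we get $\mu_i(\{0,1\})=0$. So all the
measures $\kappa_i$ are defined.

Since $s>1$, there are a finite set $J\subset I$ and $T>0$ such that
the numbers $c_i=\kappa_i([-T,T])$, $i\in J$, are positive and
\[
\sum_{i\in J}\frac{c_i}{1+c_i}>1 .
\]
In particular $|J|\geq2$. Let $R_n^{jk}$ be the sum of $c_\bi$ over
the types in $J$ of length $n$ which go from $j$ to $k$. The measures
$\kappa_i$ are symmetric, so Chebyshev's inequality gives
\[
\kappa_\bi\bigl(\{t\in[-T,T]^n:\ |S_n|\leq2T\sqrt n\}\bigr)
\geq\tfrac34\,c_\bi .
\]
Different types are orthogonal for the form on the right of
(\ref{contra}). Hence, for $j\neq k$, Lemma \ref{norms} yields
\[
1\geq\sum_\bi\int\frac{d\kappa_\bi}{2\cosh(S_n/2)}
\geq\tfrac38\,e^{-T\sqrt n}R_n^{jk},
\]
where the sum is over the types counted in $R_n^{jk}$. Also
$c_kR_n^{jj}\leq R_{n+1}^{jk}$. It follows that
$\sum_{j,k\in J}\sum_n\rho^nR_n^{jk}<\infty$ for every $\rho<1$.

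On the other hand, there is $\rho_0<1$ with
$\sum_{i\in J}\rho_0c_i/(1+\rho_0c_i)=1$. By Lemma \ref{sums}, the
same series tends to infinity as $\rho$ increases to $\rho_0$. This is
a contradiction.
\end{proof}

Let $\Gamma$ be the closure of $\{(a\eta,a\xi):a\in\gA\}$ in
$K\oplus H$, and put
\begin{equation}\label{defL}
L=\{v\in K:\ (v,0)\in\Gamma\}.
\end{equation}
This closed invariant subspace is familiar from the Lebesgue
decomposition of positive operators and states (see \cite{ando},
\cite{kosaki}).

\begin{thm}\label{super}
Suppose that $s>1$. Then $\varphi$ is not tempered, and
$K=K_0\oplus K_1$ for invariant subspaces with the following
properties:
\begin{enumerate}
\item[(i)] $K_0\neq0$, and the norm closure of $\pi(\gA)$ contains all
compact operators on $K_0$, extended by zero on $K_1$;
\item[(ii)] the representation on $K_0$ is irreducible and is not
weakly contained in $\lambda$;
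\item[(iii)] the representation on $K_1$ is equivalent to a
subrepresentation of $\lambda$;
\item[(iv)] $K_0=L$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $x\in\gA_n^{jk}$ as in Lemma \ref{test}. Let $p$ be the
projection of $K$ onto the summands with $i_1=j$, and let $q$ be the
projection onto $K(j)$. Then
\[
K=pK\oplus\C\eta\oplus qK .
\]
By (\ref{create}), $xv=x\xi\otimes v$ for $v\in pK$, and
$x^*v=x^*\xi\otimes v$ for $v\in qK$. Since all the words in $x$ have
the same length,
\[
xp=pxp,\quad\|xp\|\leq\|x\xi\|<1,\qquad
qx=qxq,\quad\|qx\|\leq\|x^*\xi\|<1 .
\]
Thus $\pi(x)$ is upper triangular. Its diagonal consists of a strict
contraction, the scalar $\varphi(x)=1$, and another strict
contraction. The same argument applies on $H$, where the middle entry
is $\psi(x)=0$. Consequently
\begin{equation}\label{powers}
\|\lambda(x^m)\|\to0,\qquad\text{while }\varphi(x^m)=1
\text{ for all }m,
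\end{equation}
and $\varphi$ is not tempered.

By (\ref{weta}), the vector $x\eta-\eta$ consists of tensors beginning
with $j$, and $x^*\eta-\eta$ consists of tensors beginning with $k$.
Define
\[
u=\sum_{m\geq0}(x\xi)^{\otimes m}\otimes(x\eta-\eta),\qquad
u'=\sum_{m\geq0}(x^*\xi)^{\otimes m}\otimes(x^*\eta-\eta),
\]
and put $\zeta=\eta+u$, $\zeta'=\eta+u'$. Then
\[
x\zeta=\zeta,\qquad x^*\zeta'=\zeta',\qquad\la\zeta,\zeta'\ra=1 .
\]
The hyperplane $Y=\{\zeta'\}^\perp$ is invariant under $x$ and
contains $pK$. The map $q$ identifies $Y/pK$ with $qK$ and intertwines
$x$ with $qxq$. So $x|_Y$ has spectral radius less than $1$, and
$\pi(x^m)$ converges in norm to the rank one operator
\[
Q=\la\,\cdot\,,\zeta'\ra\,\zeta .
\]

Let $K_0$ be the closure of $\gA\zeta$, and let $K_1=K_0^\perp$. The
operator $QQ^*$ is a nonzero multiple of the projection onto
$\C\zeta$. Therefore the operators $aQQ^*b$, with $a,b\in\gA$, span a
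dense subspace of the compact operators on $K_0$. This proves (i).
Part (ii) follows from (i), (\ref{powers}) and $x^m\zeta=\zeta$. Note
also that $\zeta'\in K_0$, because $Q^*\zeta=\|\zeta\|^2\zeta'$.

To prove (iii), let $P$ be the projection onto $K_1$. Write $a\in\gA$
as $a'+a''$, where $a''$ collects the reduced words which end with
$j$. Then $a'\xi\perp a''\xi$. By (\ref{create}),
\[
a'\zeta+a''\zeta'=a\eta+a'\xi\otimes u+a''\xi\otimes u' .
\]
The left-hand side lies in $K_0$, so
\[
Pa\eta=-P(a'\xi\otimes u+a''\xi\otimes u').
\]
Let $u_l$ and $u'_l$ be the components of $u$ and $u'$ of length $l$.
Their norms decay geometrically. Tensoring on the right by a vector of
fixed length multiplies norms, and therefore
\begin{equation}\label{dominate}
\|Pa\eta\|\leq\|a\xi\|\sum_l(\|u_l\|+\|u_l'\|).
\end{equation}
So $a\xi\mapsto Pa\eta$ extends to a bounded intertwiner from $H$ to
$K_1$ with dense range. Its polar decomposition gives (iii).

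Finally, $x^m\eta\to\zeta$ and $x^m\xi\to0$, so $K_0\subset L$. By
(\ref{dominate}) we have $PL=0$, and (iv) follows.
\end{proof}

\section{Normality}

In this section $s\leq1$. At least two of the $\theta_i$ are positive,
so all the $d_i$ are finite and all the measures $\kappa_i$ are
defined. We begin with an estimate for a random walk which is killed
when it becomes negative.

\begin{lemma}\label{walk}
Suppose that $s<1$, or that $s=1$ and
$\kappa_l(\R\setminus\{0\})>0$ for some $l\in I$. Then
\[
Z:=\sum_\bi\int_{\{S_1,\dots,S_n\geq0\}}e^{-S_n/2}\,d\kappa_\bi
<\infty,
\]
where $n$ denotes the length of $\bi$.
\end{lemma}

\begin{proof}
If $s<1$, then $Z\leq\sum_\bi d_\bi<\infty$ by Lemma \ref{sums}.

Let $s=1$. Consider the Markov chain $(i_n)_{n\geq1}$ on
$\{i:\theta_i>0\}$ with initial law $(\theta_i)$, which moves from $i$
to $k\neq i$ with probability $\theta_k/(1-\theta_i)$. The probability
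that it starts with a given type $\bi$ is $(1-\theta_{i_n})d_\bi$.
Given the chain, let $t_1,t_2,\dots$ be independent, with $t_n$ of law
$\kappa_{i_n}/d_{i_n}$. Let $\mathcal{F}_n$ be generated by
$i_1,t_1,\dots,i_n,t_n$, and put
\[
G_n=\{S_1,\dots,S_n\geq0\},\qquad Y_n=1_{G_n}e^{-S_n/2}.
\]
Since $\max_i\theta_i<1$, it suffices to show that
$\sum_n\E Y_n<\infty$.

Let $F(y)=3-e^{-y/2}$ for $y\geq0$, and $F(y)=0$ for $y<0$. Put
$\varepsilon(t)=\min(t^2/8,1/2)$. For $y\geq0$ and $t\in\R$,
\begin{equation}\label{concave}
F(y)-\tfrac12\bigl(F(y+t)+F(y-t)\bigr)\geq e^{-y/2}\varepsilon(t).
\end{equation}
Indeed, the left-hand side equals $e^{-y/2}(\cosh(t/2)-1)$ when
$|t|\leq y$, and it is at least $2-\frac32$ when $|t|>y$.

Put $X_n=1_{G_n}F(S_n)$, so that $X_{n+1}=1_{G_n}F(S_n+t_{n+1})$. The
conditional law of $t_{n+1}$ given $\mathcal{F}_n$ is symmetric. Hence
(\ref{concave}) gives
\[
\E[X_n-X_{n+1}\mid\mathcal{F}_n]
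\geq Y_n\,\E[\varepsilon(t_{n+1})\mid\mathcal{F}_n]
\geq c\,Y_n1_{\{i_n\neq l\}},
\]
where $c=\theta_ld_l^{-1}\int\varepsilon\,d\kappa_l>0$. As
$0\leq X_n\leq3$, summation yields
\[
\sum_n\E\bigl[Y_n1_{\{i_n\neq l\}}\bigr]\leq3/c .
\]
On the event $\{i_n=l\}$ we have $i_{n+1}\neq l$ and
$\E[Y_{n+1}\mid\mathcal{F}_n]\geq c'Y_n$, where
\[
c'=\E\bigl[1_{\{t_2\geq0\}}e^{-t_2/2}\mid i_1=l\bigr]>0 .
\]
Therefore $\sum_n\E[Y_n1_{\{i_n=l\}}]\leq3/(cc')$.
\end{proof}

The next proof uses the splitting of a path at its maximum, on which
the Wiener--Hopf factorization of random walks is based
\cite[Chapter XII]{feller}.

\begin{thm}\label{sub}
Under the hypotheses of Lemma \ref{walk}, the state $\varphi$ is
normal.
\end{thm}

\begin{proof}
Consider the subsets of $\R^n$
\[
U_n=\{S_n>S_m\text{ for }0\leq m<n\},\qquad
V_n=\{S_m\leq0\text{ for }1\leq m\leq n\}.
\]
We have
\[
\sum_\bi\int_{U_n}e^{-S_n/2}\,d\kappa_\bi\leq Z,\qquad
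\sum_\bi\int_{V_n}e^{S_n/2}\,d\kappa_\bi=Z .
\]
The first bound follows by reversing the order of the steps, and the
equality by changing their signs. By Lemmas \ref{norms} and
\ref{walk}, there are vectors $u,v\in H$ with $\la\xi,u\ra=0$,
$\la v,\xi\ra=1$ and
\[
\la w\xi,u\ra=\varphi_{U_n}(w),\qquad
\la v,w^*\xi\ra=\varphi_{V_n}(w)
\]
for every reduced word $w$ of length $n$.

Partition $\R^n$ according to the first $m\in\{0,\dots,n\}$ at which
$S_m$ is maximal. The parts are $V_n$, the sets $U_m\times V_{n-m}$
for $0<m<n$, and $U_n$. For a reduced word $w=a_1\cdots a_n$ of type
$\bi$, this gives
\begin{equation}\label{split}
\varphi(w)=\la wv,\xi\ra+\sum_{m=1}^n
\la a_1\cdots a_m\xi,u\ra\,\la v,(a_{m+1}\cdots a_n)^*\xi\ra .
\end{equation}

It remains to express the sum by matrix coefficients of $\lambda$. Let
$e$ be the projection of $H$ onto $\C\xi$, and let $Q_i$ be the
projection onto the summands whose last index is $i$. Then $Q_i$
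commutes with $A_k$ for $k\neq i$, and $Q_i+e$ commutes with $A_i$.
Thus
\[
Q_iw-wQ_i=\sum_{m:\,i_m=i}
a_1\cdots a_{m-1}(a_me-ea_m)a_{m+1}\cdots a_n .
\]
Apply this operator to $(1-Q_i)v$ and take the inner product with
$Q_iu$. If $i_m=i$, then $Q_i$ fixes $a_1\cdots a_m\xi$, and it
annihilates both $a_1\cdots a_{m-1}\xi$ and
$(a_{m+1}\cdots a_n)^*\xi$. So the terms containing $ea_m$ vanish, and
\[
\la w(1-Q_i)v,Q_iu\ra=\sum_{m:\,i_m=i}
\la a_1\cdots a_m\xi,u\ra\,\la v,(a_{m+1}\cdots a_n)^*\xi\ra .
\]
Summing over $i$ and using (\ref{split}), we obtain
\[
\varphi(a)=\la av,\xi+u\ra-\sum_{i\in I}\la aQ_iv,Q_iu\ra
\]
for every reduced word $a$. The formula also holds for $a=1$, hence on
all of $\gA$. Since $\sum_i\|Q_iv\|\,\|Q_iu\|\leq\|v\|\,\|u\|$, its
right-hand side defines an element of $M_*$.
\end{proof}

\section{The weight of the normal part}

With $L$ as in (\ref{defL}), let
\[
g_*=\operatorname{dist}(\eta,L)^2 .
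\]
When $s>1$, Theorem \ref{super} shows that $g_*$ is the mass of the
normal part of $\varphi$. We compute $g_*$ for all values of $s$,
because the result is also needed for $s=1$.

For $\tau>0$, consider the parallel sums (compare \cite{ando})
\[
g_i(\tau)=\inf_{a\in A_i}
\bigl(\|\eta-a\eta\|^2+\tau^{-1}\|a\xi\|^2\bigr).
\]
If $\psi_i$ is a trace and $\varphi_i=\psi_i(\rho\,\cdot)$, then
$g_i(\tau)=\psi_i(\rho(1+\tau\rho)^{-1})$. For $0<g<1$ we write
\[
\gamma=\frac{1-g}{g},\qquad
\tau_i=\inf\{\tau>0:\ g_i(\tau)\leq g\},\qquad
\Theta_i(g)=1-\frac{\tau_i}{\gamma}.
\]

A second description of $g_i$ will be useful. For $x\in A_i^\circ$ put
\[
\|x\|_\tau^2=\|x\xi\|^2+\tau\|(x\eta)^\circ\|^2,\qquad
\delta_i(\tau)=\sup\{|\varphi_i(x)|^2:\ \|x\|_\tau\leq1\}.
\]
For $a=c1+x$, the expression minimized in $g_i(\tau)$ equals
\[
|1-c-\varphi_i(x)|^2+\tau^{-1}(|c|^2+\|x\|_\tau^2).
\]
Therefore
\begin{equation}\label{gdelta}
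\frac1{g_i(\tau)}=1+\tau(1+\delta_i(\tau)).
\end{equation}
The function $\delta_i(\tau)$ is nonincreasing, and
$\tau\delta_i(\tau)$ is nondecreasing. So $\tau(1+\delta_i(\tau))$ is
either identically infinite, or finite, continuous and strictly
increasing. It follows that $0\leq\Theta_i(g)\leq1$. If $\tau_i>0$,
then
\begin{equation}\label{taui}
\tau_i(1+\delta_i(\tau_i))=\gamma,\qquad
\Theta_i(g)=\frac{\delta_i(\tau_i)}{1+\delta_i(\tau_i)} .
\end{equation}

\begin{lemma}\label{vector}
Let $f_i\geq0$, $h_i\in H_i^\circ$ and $k_i\in K_i^\circ$ satisfy
\[
\sigma:=\sum_i\frac{f_i}{1+f_i}<1,\qquad
\|h_i\|^2+\frac{\gamma}{1+f_i}\|k_i\|^2\leq f_i .
\]
Then the orthogonal series
\[
h=\xi+\sum_\bi h_{i_1}\otimes\cdots\otimes h_{i_n},\qquad
y=\sum_\bi\frac{h_{i_1}\otimes\cdots\otimes h_{i_{n-1}}\otimes
k_{i_n}}{1+f_{i_n}}
\]
converge in $H$ and $K$, respectively. Moreover,
$\|h\|^2\leq(1-\sigma)^{-1}$, and the vector $v=g\eta-(1-g)y$
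satisfies $\|v\|^2\leq g$.
\end{lemma}

\begin{proof}
Put $c_i=\|h_i\|^2$ and $\sigma'=\sum_ic_i/(1+c_i)\leq\sigma$. By
Lemma \ref{sums}, $\|h\|^2=(1-\sigma')^{-1}$ and
\begin{align*}
\|y\|^2&=\frac1{1-\sigma'}\sum_i\frac{\|k_i\|^2}{(1+f_i)^2(1+c_i)}\\
&\leq\frac1{\gamma(1-\sigma')}\sum_i\frac{f_i-c_i}{(1+f_i)(1+c_i)}
=\frac{\sigma-\sigma'}{\gamma(1-\sigma')}\leq\frac1\gamma .
\end{align*}
Hence $\|v\|^2\leq g^2+(1-g)^2/\gamma=g$.
\end{proof}

\begin{thm}\label{weight}
With the convention $\inf\emptyset=1$, one has
\[
g_*=\inf\Bigl\{g\in(0,1):\ \sum_{i\in I}\Theta_i(g)\geq1\Bigr\}.
\]
\end{thm}

\begin{proof}
Fix $g\in(0,1)$. It is enough to show that $g_*\geq g$ when
$\sum_i\Theta_i(g)<1$, and that $g_*\leq g$ otherwise.

Case 1: $\sum_i\Theta_i(g)<1$.

All the $\tau_i$ are positive, so (\ref{taui}) holds. Put
$f_i=\delta_i(\tau_i)$. By the Riesz representation theorem, there are
$h_i\in H_i^\circ$ and $k_i\in K_i^\circ$ with
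$\|h_i\|^2+\tau_i\|k_i\|^2=f_i$ and
\[
\varphi_i(a)=\la a\xi,h_i\ra+\tau_i\la a\eta,k_i\ra,
\qquad a\in A_i^\circ .
\]
These data satisfy the hypotheses of Lemma \ref{vector}. Write
$\varphi'(a)=\la a\xi,h\ra$ for $a\in\gA$. This functional is
multiplicative on reduced words, and
\[
\frac{\la a\eta,k_i\ra}{1+f_i}=\frac{\varphi(a)-\varphi'(a)}{\gamma},
\qquad a\in A_i^\circ .
\]
For a reduced word $w=a_1\cdots a_n$, formula (\ref{weta}) gives a
telescoping sum:
\begin{align*}
\gamma\la w\eta,y\ra&=\sum_{m=1}^n\varphi'(a_1\cdots a_{m-1})
\bigl(\varphi(a_m)-\varphi'(a_m)\bigr)\varphi(a_{m+1}\cdots a_n)\\
&=\varphi(w)-\varphi'(w).
\end{align*}
Hence $\la a\eta,v\ra=g\la a\xi,h\ra$ for all $a\in\gA$, which implies
$v\perp L$. Therefore $g=\la\eta,v\ra\leq\sqrt{g_*}\,\|v\|
\leq\sqrt{g_*g}$, and $g_*\geq g$.

Case 2: $\sum_i\Theta_i(g)\geq1$.

Let $0<\sigma<1$. Choose a finite set $J\subset I$ and numbers
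$0<\sigma_i<\Theta_i(g)$, $i\in J$, with sum $\sigma$. Put
$f_i=\sigma_i/(1-\sigma_i)$. The number $\tau=\gamma/(1+f_i)$ is
larger than $\tau_i$, so $\tau(1+\delta_i(\tau))>\gamma$, that is,
$\delta_i(\tau)>f_i$. Hence there is $x_i\in A_i^\circ$ with
$\varphi(x_i)=f_i$ and $\|x_i\|_\tau^2\leq f_i$. For $i\notin J$ put
$f_i=0$ and $x_i=0$. Lemma \ref{vector} applies with $h_i=x_i\xi$ and
$k_i=(x_i\eta)^\circ$.

Let $W_m$ be the sum of $1$ and of all the reduced words
$x_{i_1}\cdots x_{i_n}$ with $n\leq m$. Then
$\|W_m\xi\|^2\leq(1-\sigma)^{-1}$. Expand $W_m\eta$ by (\ref{weta}),
and use Lemma \ref{sums}. As $m\to\infty$, the coefficient of $\eta$
increases to $(1-\sigma)^{-1}$. The coefficient of
$h_{i_1}\otimes\cdots\otimes h_{i_{n-1}}\otimes k_{i_n}$ increases to
$(1+f_{i_n})^{-1}(1-\sigma)^{-1}$. Therefore
$(1-\sigma)W_m\eta\to\eta+y$ in norm. The elements
$a_m=(1-g)(1-\sigma)W_m$ thus satisfy
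\[
\eta-a_m\eta\to v,\qquad\|a_m\xi\|^2\leq1-\sigma .
\]

Letting $\sigma\to1$, we obtain a sequence $b_m\in\gA$ with
$b_m\xi\to0$ and $\limsup_m\|\eta-b_m\eta\|^2\leq g$. The subspace
$\Gamma$ is weakly closed, so every weak limit point of $(b_m\eta)$
belongs to $L$. Hence $g_*\leq g$.
\end{proof}

\section{The critical case and the structure theorem}

Theorems \ref{super} and \ref{sub} leave open only the case in which
$s=1$ and every $\kappa_i$ is concentrated at $0$. Let $M_i$ be the
von Neumann algebra generated by $A_i$ on $H_i$. We also write
$\psi_i$ for the vector state of $\xi_i$ on $M_i$.

\begin{defn}\label{exc}
The family $(\varphi_i,\psi_i)_{i\in I}$ is called \emph{exceptional}
if there are projections $p_i\in M_i$ with $\psi_i(p_i)>0$ such that
\[
\psi_i(p_ia)=\psi_i(ap_i)=\psi_i(p_i)\varphi_i(a)
\quad\text{for all }a\in A_i,
\qquad\sum_{i\in I}\psi_i(1-p_i)=1 .
\]
\end{defn}

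For an exceptional family, $r_i=\frac12(\psi_i(p_i)^{-1}p_i-1)$. This
element of $M_i$ defines a vector of $E_i$ by Kaplansky's density
theorem, and $B_ir_i=\frac12r_i$. Hence $1+d_i=\psi_i(p_i)^{-1}$ and
$\theta_i=\psi_i(1-p_i)$. In particular $s=1$.

\begin{lemma}\label{critical}
Suppose that $s=1$ and that every $\kappa_i$ is concentrated at $0$.
If $\varphi$ is not normal, then the family is exceptional.
\end{lemma}

\begin{proof}
We have $B_ir_i=\frac12r_i$ and $d_i=2\|r_i\|_\#^2$. Since $r_i$ is
fixed by the involution, $2r_i$ is the limit in $E_i$ of selfadjoint
elements $a_m\in A_i^\circ$. The vectors $a_m\xi$ converge to some
$h_i\in H_i^\circ$, and
\[
\varphi_i(a)=\la a\xi,h_i\ra\quad(a\in A_i^\circ),\qquad
\|h_i\|^2=d_i .
\]
Thus $\delta_i(\tau)\leq d_i$ for all $\tau$. So $\tau_i>0$, and
$\Theta_i(g)\leq\theta_i$ by (\ref{taui}).

Suppose that for some $i$ we have $\delta_i(\tau)<d_i$ for all
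$\tau>0$. Then $\sum_i\Theta_i(g)<1$ for all $g$, and Theorem
\ref{weight} gives $\eta\perp L$. As $\eta$ is cyclic, $L=0$. The
coordinate maps $\Gamma\to H$ and $\Gamma\to K$ are intertwiners. The
first is now injective, and the second has dense range. By polar
decomposition, $\pi$ is equivalent to a subrepresentation of
$\lambda$. So $\varphi$ is normal, contrary to the hypothesis.

Therefore, for each $i$, there is $\tau>0$ with $\delta_i(\tau)=d_i$.
Fix $i$, and choose $x_m\in A_i^\circ$ with $\varphi_i(x_m)\to d_i$
and $\|x_m\|_\tau^2\leq d_i$. Then
\[
\|x_m\xi-h_i\|^2+\tau\|(x_m\eta)^\circ\|^2
\leq2d_i-2\operatorname{Re}\varphi_i(x_m)\to0 .
\]
Put $c=1+d_i$ and $\omega=\xi+h_i$. We have $(1+x_m)\xi\to\omega$,
$(1+x_m)\eta\to c\eta$, and $\varphi_i(a)=\la a\xi,\omega\ra$ for all
$a\in A_i$. It follows that
\[
\la a\omega,\omega\ra=\lim_m\varphi_i(a(1+x_m))=c\varphi_i(a)
=c\la a\xi,\omega\ra .
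\]
So $\omega-c\xi$ is orthogonal to $A_i\omega$. If $p'\in M_i'$ is the
projection onto the closure of $A_i\omega$, this says that
$\omega=cp'\xi$.

We now use Sakai's linear Radon--Nikodym theorem
\cite[Proposition 1.24.4]{sakai}. It states that a normal positive
functional dominated by $\psi_i$ has the form
$a\mapsto\frac12\psi_i(ba+ab)$, for some $b\in M_i$ with
$0\leq b\leq1$. Applying it to $a\mapsto\la a\xi,p'\xi\ra$, we get
\[
\operatorname{Re}\la a\xi,p'\xi-b\xi\ra=0
\qquad\text{for all selfadjoint }a\in M_i .
\]
But $p'\xi-b\xi$ is the limit of the vectors
$(c^{-1}(1+a_m)-b)\xi$, and the operators appearing here are
selfadjoint. Hence $b\xi=p'\xi$, and then $b^2\xi=p'b\xi=b\xi$. The
spectral projection $p_i$ of $b$ at $1$ therefore satisfies
$p_i\xi=p'\xi$. Consequently
\[
\varphi_i(a)=c\,\psi_i(p_ia)=c\,\psi_i(ap_i),\qquad
\psi_i(1-p_i)=1-c^{-1}=\theta_i .
\]
Since $s=1$, the family is exceptional.
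\end{proof}

\begin{lemma}\label{excpure}
If the family is exceptional, then $\varphi$ is pure and tempered, and
it is not normal.
\end{lemma}

\begin{proof}
Each $\varphi_i$ is normal on $M_i$. By (\ref{ident}), the actions of
$A_i$ on $H$ and $K$ extend normally to $M_i$. Since
$\varphi_i(p_i)=1$, every $p_i$ fixes $\eta$. We claim that no unit
vector $v$ of $H$, or of $K\ominus\C\eta$, is fixed by all the $p_i$.

Suppose that $v$ is such a vector. Let $P_i$ be the projection onto
the tensors beginning with $i$. Let $X$ be $H(i)$ or $K(i)$,
accordingly, and let $v'$ be the component of $v$ in $H_i\otimes X$.
Then $v'\in p_iH_i\otimes X$, and $(1-P_i)v$ is the component of $v'$
in $\xi_i\otimes X$. Hence
\[
1-\|P_iv\|^2\leq\|p_i\xi_i\|^2\|v'\|^2\leq1-\theta_i .
\]
Since $\sum_i\|P_iv\|^2\leq1=\sum_i\theta_i$, all these inequalities
are equalities. Thus $v=\sum_iP_iv$, and $v=v'\in p_i\xi_i\otimes X$
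for every $i$. The latter means that
\[
P_iv=\bigl(\psi_i(p_i)^{-1}p_i\xi_i-\xi_i\bigr)\otimes(1-P_i)v .
\]
The first relation shows that $v$ has no component of length $0$. By
induction on the length, the second shows that all components of $v$
vanish. This proves the claim.

The projection onto $\C\eta$ is therefore $\bigwedge_i\pi(p_i)$, and
it belongs to $N$. As $\eta$ is cyclic, $N=B(K)$. Every intertwiner
$K\to H$ sends $\eta$ to a vector fixed by all the $p_i$, so it is
zero. Hence $\pi$ is disjoint from $\lambda$, and $\varphi$ is not
normal.

Finally, for $0<r<1$, replace each $\varphi_i$ by
$r\varphi_i+(1-r)\psi_i$. This replaces $d_i$ by $r^2d_i$, so the new
c-free product is normal by Theorem \ref{sub}. These states converge
pointwise to $\varphi$ as $r\to1$. So $\varphi$ is tempered.
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let $\varphi$ be the c-free product of a family
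$(A_i,\varphi_i,\psi_i)_{i\in I}$ in which $\varphi_i\neq\psi_i$ for
at least two indices. Then $\varphi$ is tempered if and only if
$s\leq1$. More precisely:
\begin{enumerate}
\item[(i)] If $s\leq1$ and the family is not exceptional, then
$\varphi$ is normal, and $N\cong zM$ for a nonzero central projection
$z\in M$.
\item[(ii)] If the family is exceptional, then $s=1$, the state
$\varphi$ is pure and not normal, and $N=B(K)$.
\item[(iii)] If $s>1$, then $\varphi=\omega_1+(1-g_*)\omega_0$. Here
$g_*<1$ is given by Theorem \ref{weight}, $\omega_1$ is a normal
positive functional of mass $g_*$, and $\omega_0$ is a pure state
which is not tempered. Moreover,
\[
N\cong zM\oplus B(K_0),
\]
where $K_0\neq0$ and $z\in M$ is a central projection. One has $z=0$
exactly when $g_*=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Theorem \ref{sub} and Lemma \ref{critical}, and
part (ii) is Lemma \ref{excpure}. For (iii), apply Theorem
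\ref{super}. The components of $\eta$ in $K_0$ and $K_1$ are cyclic
for these subspaces, and their squared norms are $1-g_*$ and $g_*$.
This gives the decomposition of $\varphi$. By Theorem \ref{super}(i),
$N$ contains $B(K_0)\oplus0$. So $N$ is the direct sum of $B(K_0)$ and
of its restriction to $K_1$. That restriction is isomorphic to some
$zM$ by Theorem \ref{super}(iii).
\end{proof}

When $M$ is a factor, the projection $z$ is $0$ or $1$, and Theorem
\ref{main} leaves only the possibilities $M$, $B(K)$ and
$M\oplus B(K_0)$. For two algebras with faithful normal states, the
center of $M$ is determined in \cite{ueda}.

\section{Applications}

The first application extends to arbitrary states the result of
\cite{wys} on infinitely many $t$-gaussians.

\begin{cor}
The c-free product of infinitely many copies of a pair of distinct
states is pure.
\end{cor}

\begin{proof}
Here $s=\infty$. Since $\delta_i(\gamma)>0$, formula (\ref{gdelta})
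gives $\tau_i<\gamma$. So $\Theta_i(g)$ is positive and independent of
$i$, for every $g$. Thus $g_*=0$, and Theorem \ref{main}(iii) applies.
\end{proof}

Next, let $G$ be the free product of discrete groups $G_i$, and let
$u_i$ be a positive definite function on $G_i$ with $u_i(e)=1$.
Bo\.zejko's product \cite{boz} is defined on reduced words by
$u(g_1\cdots g_n)=u_{i_1}(g_1)\cdots u_{i_n}(g_n)$.

\begin{cor}
Suppose that at least two of the $u_i$ are not supported at the
identity, and put $s=\sum_i(1-\|u_i\|_{\ell^2}^{-2})$.
\begin{enumerate}
\item[(i)] The representation associated with $u$ is weakly contained
in the regular representation if and only if $s\leq1$.
\item[(ii)] If $s\leq1$, then $u$ belongs to the Fourier algebra of
$G$, unless $s=1$ and each $u_i$ is a multiple of a convolution
idempotent. In that case the representation is irreducible.
\item[(iii)] If $s>1$, then the representation is the direct sum of
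one irreducible representation and of a subrepresentation, possibly
zero, of the regular representation.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorems \ref{super} and \ref{main} to $A_i=C^*(G_i)$, with
$\psi_i$ the canonical trace. Then $1+d_i=\|u_i\|_{\ell^2}^2$.
\end{proof}

For states which are not traces, the transition can go directly from a
normal state, at $s=1$, to a pure state which is not tempered.

\begin{cor}
Let $|I|\geq2$, and let each $A_i$ be a full matrix algebra of size at
least $2$. Let $\psi_i=\Tr(D_i\,\cdot)$ with $D_i$ invertible, and let
$\varphi_i$ be the state given by a unit vector $v_i$. Then
\[
s=\sum_{i\in I}\Bigl(1-\la D_i^{-1/2}v_i,v_i\ra^{-2}\Bigr).
\]
The state $\varphi$ is normal if $s<1$, and also if $s=1$ and some
$v_i$ is not an eigenvector of $D_i$. In all other cases $\varphi$ is
pure and not normal.
\end{cor}

\begin{proof}
The value of $s$ comes from (\ref{sandwich}). By Definition \ref{exc},
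the family is exceptional exactly when $s=1$ and each $v_i$ is an
eigenvector of $D_i$. It remains to show that $g_*=0$ when $s>1$.

Put $c_i=\la D_i^{-1}v_i,v_i\ra$. The least value of $\psi_i(a^*a)$
under the constraint $av_i=w$ is $\|w\|^2/c_i$. Hence
$g_i(\tau)=(1+\tau c_i)^{-1}$, and $\Theta_i(g)=1-c_i^{-1}$ for all
$g$. By the Cauchy--Schwarz inequality this is at least $\theta_i$.
Theorem \ref{weight} now gives $g_*=0$.
\end{proof}

\begin{remark}
For $n\geq2$ $t$-gaussians, put $\alpha=1/t-1$. It is shown in
\cite{ricard} that $\varphi_i$ takes the value $\alpha^m$ on the
orthonormal polynomial of degree $2m$ for $\psi_i$, and vanishes on
those of odd degree. Thus $d_i=\sum_{m\geq1}\alpha^{2m}$ and
$s=n\min(\alpha^2,1)$. The condition $s\leq1$ becomes
\[
\frac{n}{n+\sqrt n}\leq t\leq\frac{n}{n-\sqrt n},
\]
which is the interval found by Ricard.
\end{remark}

\end{document}
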